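\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ns}{\nabla_{\!\sigma}}

\begin{document}

\title{An elementary proof of the early exercise premium
representation for American options on several assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider American options in the multidimensional
Black and Scholes model whose payoff is convex, or smooth near the
exercise set. Klimsiak and Rozkosz identified the reflecting term
in the associated obstacle problem and reflected backward
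stochastic differential equation, and deduced the early exercise
premium formula. We give one short proof for both classes of
payoffs. The reflecting term is computed as a limit of difference
quotients, by means of monotonicity in time, a comparison of two
Gaussian densities and Lebesgue's density theorem. The proof needs
no parabolic regularity theory, no penalization and no It\^o
formula for nonsmooth functions. We also show that a global
integrability assertion in the original theorem fails for some
nonconvex payoffs, and prove it in corrected form.
\end{abstract}

\section{Introduction}

This paper concerns an American option with payoff $\psi$ on $n$
dividend-paying assets in the Black and Scholes model. The early
exercise premium formula says that its value $u$ exceeds the
European value by the expected discounted integral of an explicit
function $\Psi^-$ over the time spent in the exercise set
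$\{u=\psi\}$. For the put on one asset it goes back to Kim
\cite{Ki} and Jacka \cite{J1}. Particular options on several assets
were treated by Broadie and Detemple \cite{BD} and by Detemple,
Feng and Tian \cite{DFT}. Klimsiak and Rozkosz \cite{KR} proved the
formula for payoffs of polynomial growth which are either convex
or, as in Laurence and Salsa \cite{LS}, smooth near the exercise
set. They derived it from their main theorems, which identify the
obstacle problem for $u$ with a semilinear equation and give the
solution of the corresponding reflected BSDE. Extensions to L\'evy
models and perpetual options are found in \cite{KR2,R}.

The proof in \cite{KR} has two stages. First, results on reflected
BSDEs with semimartingale barriers \cite{EKPPQ} and on their links
with variational inequalities \cite{BCFE} show that the reflecting
term is $\alpha\mathbf{1}_{\{u=\psi\}}\Psi^-$ with
$0\le\alpha\le1$. For convex $\psi$ this also takes an It\^o
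formula for convex functions, Revuz measures and Green's functions.
Then $\alpha=1$ is obtained from second order Sobolev regularity of
$u$ and the equality a.e.\ on $\{u=\psi\}$ of the weak or
approximate derivatives of $u$ and $\psi$. There is also an
analytic approach, in which one constructs a strong solution of the
obstacle problem by penalization and parabolic estimates and applies
a generalized It\^o formula (see Jaillet, Lamberton and Lapeyre
\cite{JLL} and Pascucci \cite{P}). It too passes through second
derivatives of $u$, as do all the proofs for general payoffs that we
know of.

In the present paper we never estimate these derivatives. Let $S_h$
be the discounted transition semigroup. We show that the quotients
\[
g_h(t,x)=h^{-1}\big(u(t,x)-S_h[u(t+h,\cdot)](x)\big)
\]
are locally bounded and tend a.e.\ to
$\mathbf{1}_{\{u=\psi\}}\Psi^-$. The main observation is that the
exercise set grows with time, so almost every exercise point
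$(t,x)$ has another one $(t',x)$ with $t'<t$. The supermartingale
inequality started at an earlier exercise point yields
$u(t,y)-\psi(y)=O(|y-x|^2)$. At a density point of the exercise set
this is enough to replace $u$ by $\psi$ in $g_h$. The premium
formula then follows by integrating $g_h$ along the price process.
The same quotients give the continuity of the gradient of $u$ and
the semilinear equation.

Several ingredients are borrowed. The $g_h$ are Meyer's approximate
Laplacians \cite{M}. Lemma \ref{lem1} is a local Markovian relative
of the bounds on the compensator of a Snell envelope due to Jacka
\cite{J2} and Jacka and Norgilas \cite{JN}; such bounds give
$\alpha\le1$ but not $\alpha=1$. Deriving quadratic growth at
contact points from a mean value or Harnack inequality is classical
for the obstacle problem (see Caffarelli \cite{C}), and Lemma
\ref{lem2} adapts that idea. The dyadic sum used for the gradient
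is a standard device (see \cite[Chapter V]{S}), and the covariation
argument following it is that of Gozzi and Russo \cite{GR}. The
results we quote, beyond textbook calculus, are Alexandrov's theorem
and the basic facts on the value function which hold for every
continuous payoff of polynomial growth.

One point of the statement in \cite{KR} has to be changed. The
notion of solution used there includes membership of $u$ in a
weighted space $W_\varrho$. We prove this for convex payoffs. For
the other class it is false in general: the weight must be adapted
to the growth of $\psi$, and $u_t$ may fail to be square integrable
near maturity. We prove the corrected assertion and give
counterexamples at the end of Section \ref{sec3}. The equation, the
solution of the reflected BSDE and the premium formula are proved
under exactly the assumptions of \cite{KR}.

\section{Preliminaries}
\label{sec2}

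Products, quotients, exponentials and logarithms of vectors are
taken coordinatewise. Let $B$ be a standard $n$-dimensional Wiener
process, $r\ge0$ the interest rate, $d_i\ge0$ the dividend rates
and $\sigma$ an invertible matrix. Put $a=\sigma\sigma^*$,
$b_i=r-d_i-a_{ii}/2$ and $\xi_t=\exp(bt+\sigma B_t)$. The prices
started from $x\in\BR^n$ at time $s$ are
\[
X_t=x\,\xi_t/\xi_s,\quad t\in[s,T].
\]
We write $\BP_{s,x}$, $\BE_{s,x}$ to indicate the starting point,
and $\{\FF^s_t\}$ for the completed filtration of $B_t-B_s$. Let
\[
Q_T=[0,T)\times\BR^n,\quad P=\{x:x_1\cdots x_n\ne0\},\quad
P_T=[0,T)\times P,
\]
and let $\bar Q_T$ be the closure of $Q_T$. If $x\in P$, then $X$
stays in one open orthant and $X_t$ has a density for $t>s$. For
$k\ge1$ we have the usual estimate
\begin{equation}
\label{mom}
\BE\sup_{\theta\le h}|x\xi_\theta-x|^k\le C_k|x|^kh^{k/2},
\quad h\le T.
\end{equation}
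The letter $C$ denotes constants which may change from line to line
but never depend on $h$. Set $S_hf(x)=e^{-rh}\BE f(x\xi_h)$ and
$A=L_{BS}-r$, where
\[
L_{BS}f=\sum_{i}(r-d_i)x_if_{x_i}
+\frac12\sum_{i,j}a_{ij}x_ix_jf_{x_ix_j}.
\]
A monomial $f$ satisfies $Af=cf$ and $S_hf=e^{ch}f$ for some $c$.
Hence, for polynomials $q$ of degree at most two,
\begin{equation}
\label{pol}
S_hq(x)=q(x)+hAq(x)+O(h^2),\quad h\le T,
\end{equation}
uniformly for bounded $x$ and bounded coefficients of $q$.

The value of the option with payoff $\psi$ is
\begin{equation}
\label{val}
u(s,x)=\sup_{\tau}\BE\big(e^{-r\tau}\psi(x\xi_\tau)\big),
\quad (s,x)\in\bar Q_T,
\end{equation}
where $\tau$ runs over the $\{\FF^0_t\}$-stopping times with values
in $[0,T-s]$. We denote by $D=\{(t,x):u(t,x)=\psi(x)\}$ the
exercise set and by $D_t=\{x:(t,x)\in D\}$ its sections. As in
\cite{KR}, we assume throughout that either
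\begin{enumerate}
\item[(A1)] $\psi$ is continuous on $\BR^n$ and
$0\le\psi(x)\le C(1+|x|^\ell)$ for some $\ell\ge0$, and
\item[(A2)] for each $t\in(0,T)$, $\psi$ is smooth on an open set
containing $\bigcup_{s\le t}D_s$,
\end{enumerate}
or
\begin{enumerate}
\item[(A3)] $\psi$ is convex and satisfies (A1).
\end{enumerate}

The following facts require only (A1); see \cite[Theorem 5.2,
Propositions 2.3 and 3.5, Section 8]{EKPPQ}. The function $u$ is
continuous on $\bar Q_T$. For every $(s,x)\in Q_T$ there is a unique
square integrable, progressively measurable triple $(Y,Z,K)$, with
$K$ continuous and increasing and $K_s=0$, such that on $[s,T]$
\begin{equation}
\label{rbsde}
\begin{gathered}
Y_t=\psi(X_T)-\int_t^TrY_\theta\,d\theta+K_T-K_t
-\int_t^TZ_\theta\,dB_\theta,\\
Y_t\ge\psi(X_t),\qquad\int_s^T(Y_t-\psi(X_t))\,dK_t=0.
\end{gathered}
\end{equation}
Moreover, $Y_t=u(t,X_t)$ and
\begin{equation}
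\label{apr}
\BE_{s,x}\int_s^T|Z_t|^2\,dt\le CM(x),\quad\mbox{where }
M(x)=\BE\sup_{t\le T}\psi(x\xi_t)^2.
\end{equation}
By (\ref{rbsde}), the Snell envelope $N_t=e^{-r(t-s)}u(t,X_t)$
satisfies
\begin{equation}
\label{snell}
dN_t=e^{-r(t-s)}(Z_t\,dB_t-dK_t).
\end{equation}
Thus $N$ is a continuous supermartingale with integrable supremum,
and it is a martingale until $(t,X_t)$ first enters the closed set
$D$.

It is clear from (\ref{val}) that $u\ge\psi$, $u(T,\cdot)=\psi$ and
\begin{equation}
\label{mon}
u(\cdot,x)\mbox{ is nonincreasing, so that }D_s\subset D_t
\mbox{ for }s\le t.
\end{equation}
Also $u(t,y)\le C(1+|y|^\ell)$. Therefore, with $m=\max\{\ell,4\}$
and $x$ in a bounded set,
\begin{equation}
\label{far}
0\le u(t,y)\le C|y-x|^m\quad\mbox{if }|y-x|\ge1.
\end{equation}

The two classes of payoffs share the following properties.
\begin{enumerate}
\item[(H1)] Let $F\subset Q_T$ be compact. For every $(t,x)\in D\cap
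F$ there is a polynomial $q$ of degree at most two such that
$q\le\psi$ on $\BR^n$ and $q(x)=\psi(x)$. Its coefficients are
bounded uniformly in $(t,x)\in D\cap F$.
\item[(H2)] For every $t<T$ and a.e.\ $x\in D_t$ there is a
polynomial $p$ of degree at most two such that
$\psi(y)=p(y)+o(|y-x|^2)$ as $y\to x$.
\end{enumerate}
Indeed, under (A3) we take for $q$ a supporting affine function, and
(H2) is Alexandrov's theorem that a convex function has a second
order Taylor expansion at almost every point \cite[Section
6.4]{EG}. Under (A1), (A2) property (H2) is obvious, and we take
\[
q(y)=\psi(x)+\nabla\psi(x)\cdot(y-x)-c|y-x|^2.
\]
The points $x$ in question form a compact set near which $\psi$ is
smooth. So for some small $\delta$ and large $c$, independent of
$x$, we have $q(y)\le\psi(y)$ for $|y-x|\le\delta$ by Taylor's
formula, and $q(y)\le0\le\psi(y)$ for all other $y$.

With $p$ as in (H2) we set
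\[
\Psi(x)=Ap(x),\qquad g(t,x)=\mathbf{1}_D(t,x)\Psi^-(x),
\]
where $\Psi^-=\max\{-\Psi,0\}$, and $\Psi=0$ where there is no
expansion. In other words, $\Psi=-r\psi+L_{BS}\psi$ with pointwise
derivatives of $\psi$. This is the function $\Psi$ of \cite{KR} in
both cases, and $g$ is denoted there by $\Phi_u^-$.

\section{Obstacle problem and the semilinear equation}
\label{sec3}

Let $\ns f$ be the vector with coordinates
$\sum_i\sigma_{ij}x_if_{x_i}$, $j=1,\dots,n$. (This is the vector
written $\sigma(x)f_x$ in \cite{KR}, with the indices in the order
dictated by It\^o's formula.) Let $\varrho(x)=(1+|x|^2)^{-\gamma}$
and $L^2_\varrho=L^2(\BR^n;\varrho^2dx)$. Under (A3), $\gamma$ is any
number such that $1,\psi\in L^2_\varrho$. Under (A1), (A2) we choose
it so that $4\gamma>2\ell+n$. Put
\begin{gather*}
H^1_\varrho=\{f\in L^2_\varrho:|\ns f|\in L^2_\varrho\},\\
W_\varrho=\{v\in L^2(0,T;H^1_\varrho):
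v_t\in L^2(0,T;H^{-1}_\varrho)\}.
\end{gather*}
Here derivatives are distributional, and $H^{-1}_\varrho$ is the dual
of $H^1_\varrho$ for the pairing which extends the scalar product of
$L^2_\varrho$. Cutting off and mollifying in the variables
$\log|x_i|$ shows that $C_0^\infty(\BR^n)$ is dense in
$H^1_\varrho$. Since $|x||\nabla\varrho|\le2\gamma\varrho$, one
integration by parts shows that $A:H^1_\varrho\to H^{-1}_\varrho$ is
bounded.

\begin{definition}
We say that $u\in C(\bar Q_T)\cap L^2(0,T;H^1_\varrho)$ is a
variational solution on $[0,T)$ of the problem
\begin{equation}
\label{pde}
u_t+L_{BS}u=ru-\mathbf{1}_{\{u=\psi\}}\Psi^-,\quad
u(T,\cdot)=\psi,\quad u\ge\psi,
\end{equation}
if the last two conditions hold pointwise and, for each $T'<T$,
$u_t$ belongs to $L^2(0,T';H^{-1}_\varrho)$ and the equation holds
in that space. If in addition $u\in W_\varrho$, we speak of a
variational solution on $[0,T]$.
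\end{definition}

The second notion is that of \cite{KR}. The integral identity by
which the equation is expressed there has test functions in
$C_0^\infty(Q_T)$, so it holds for solutions of either kind.

\subsection{Difference quotients of the value function}

For $0<h\le T-t$ set
\[
u_h(t,x)=S_h[u(t+h,\cdot)](x),\qquad g_h=(u-u_h)/h.
\]
Since $N$ is a supermartingale, $0\le u_h\le u$.

\begin{lemma}
\label{lem1}
On each compact set $F\subset Q_T$ we have $0\le g_h\le C$ for all
small $h$. Moreover, $g_h\to0$ on $Q_T\setminus D$ as
$h\downarrow0$.
\end{lemma}

\begin{proof}
Let $(t,y)\in D$ lie in a given compact subset of $Q_T$, and let $q$
be its polynomial from (H1). As $u\ge\psi\ge q$, (\ref{pol}) gives
\begin{equation}
\label{onD}
(u-u_\theta)(t,y)\le q(y)-S_\theta q(y)\le C\theta,
\quad0<\theta\le T-t.
\end{equation}
Now let $(s,x)\in F$ and $\tau=\inf\{t\ge s:(t,X_t)\in D\}$. Since
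$N$ is a martingale up to $\tau$, the strong Markov property yields
\begin{align*}
hg_h(s,x)&=\BE_{s,x}(N_{\tau\wedge(s+h)}-N_{s+h})\\
&=\BE_{s,x}\big(\mathbf{1}_{\{\tau<s+h\}}e^{-r(\tau-s)}
(u-u_{s+h-\tau})(\tau,X_\tau)\big).
\end{align*}
For small $h$ the integrand is at most $Ch$ if $|X_\tau-x|\le1$, by
(\ref{onD}), and at most $C|X_\tau-x|^m$ otherwise, by (\ref{far}).
Hence, by (\ref{mom}),
\[
g_h(s,x)\le C\,\BP_{s,x}(\tau<s+h)+Ch.
\]
This proves both assertions, because $\tau>s$ if $(s,x)\notin D$.
\end{proof}

\begin{lemma}
\label{lem2}
Let $t'<t<T$ and $x\in D_{t'}\cap P$. Then
$u(t,y)-\psi(y)=O(|y-x|^2)$ as $y\to x$.
\end{lemma}

\begin{proof}
Write $f=u(t,\cdot)$ and let $h=|y-x|^2>0$ be small. By Lemma
\ref{lem1} and (\ref{mon}),
\begin{gather*}
f(y)\le u_h(t,y)+Ch\le S_hf(y)+Ch,\\
S_{2h}f(x)=u_{2h}(t-2h,x)\le u(t-2h,x)=\psi(x).
\end{gather*}
Take $q$ from (H1) for the point $(t,x)$. By the above and
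(\ref{pol}), the nonnegative function $v=f-q$ satisfies
\begin{equation}
\label{two}
v(y)\le S_hv(y)+Ch,\qquad S_{2h}v(x)\le Ch.
\end{equation}
We have $y\xi_h=xe^{\sigma(B_h+\alpha)}$ and
$x\xi_{2h}=xe^{\sigma(B_{2h}+\beta)}$, where
$\sigma\alpha=\log(y/x)+bh$ and $\sigma\beta=2bh$. In particular,
$|\alpha-\beta|^2\le Ch$. The ratio of the densities of $B_h+\alpha$
and $B_{2h}+\beta$ at $z\in\BR^n$ is
\[
2^{n/2}\exp\Big(\frac{|z-\beta|^2}{4h}-\frac{|z-\alpha|^2}{2h}\Big)
\le2^{n/2}\exp\frac{|\alpha-\beta|^2}{2h}\le C.
\]
Therefore $S_hv(y)\le CS_{2h}v(x)$, and (\ref{two}) gives $0\le
f(y)-\psi(y)\le v(y)\le Ch$.
\end{proof}

\begin{lemma}
\label{lem3}
$g_h\to g$ a.e.\ on $Q_T$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1} only points of $D$ need be considered. For each
$x$, just one $t$ is the first time at which $x\in D_t$. So by
Fubini's theorem, Lebesgue's density theorem and (H2), it suffices
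to treat $(t,x)$ such that Lemma \ref{lem2} applies, $x$ is a
density point of $D_t$, and $\psi$ has a second order Taylor
polynomial $p$ at $x$. Put
\[
R_h=h^{-1}\big(u(t+h,x\xi_h)-p(x\xi_h)\big).
\]
Since $\psi\le u(t+h,\cdot)\le u(t,\cdot)$, Lemma \ref{lem2} and
(\ref{far}) show that
\[
|u(t+h,y)-p(y)|\le C(|y-x|^2+|y-x|^m),\quad y\in\BR^n.
\]
By (\ref{mom}), the variables $R_h$ are bounded in $L^2$.

The density of $x\xi_h$ is at most $Ch^{-n/2}$ near $x$. Hence, for
each $k$ and all small $h$,
\[
\BP(x\xi_h\notin D_t)\le
Ch^{-n/2}\big|\{y\notin D_t:|y-x|\le k\sqrt h\}\big|+Ck^{-2},
\]
with $C$ independent of $k$. As $x$ is a density point,
$\BP(x\xi_h\in D_t)\to1$. On the event $\{x\xi_h\in D_t\}$ we have
$R_h=h^{-1}(\psi-p)(x\xi_h)$ by (\ref{mon}), and the last variable
tends to zero in probability by (H2) and (\ref{mom}). Thus $R_h\to0$
in probability, and hence in $L^1$. By (\ref{pol}),
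\[
g_h(t,x)=\frac{p(x)-S_hp(x)}{h}-e^{-rh}\BE R_h\to-Ap(x)=-\Psi(x).
\]
Since $g_h\ge0$, the limit equals $\Psi^-(x)$.
\end{proof}

\subsection{Payoffs satisfying (A1), (A2) or (A3)}

The next theorem is \cite[Theorems 1 and 2]{KR}, with the correction
announced in the introduction.

\begin{theorem}
\label{main}
Assume \mbox{\rm(A1), (A2)} or \mbox{\rm(A3)}.
\begin{enumerate}
\item[\rm(i)] The value function $u$ is a variational solution of
\mbox{\rm(\ref{pde})} on $[0,T)$. It is a variational solution on
$[0,T]$ if and only if $g\in L^2(0,T;H^{-1}_\varrho)$, and this is
always the case under \mbox{\rm(A3)}.
\item[\rm(ii)] For every $(s,x)\in P_T$ the unique solution of
\mbox{\rm(\ref{rbsde})} is
\[
Y_t=u(t,X_t),\quad Z_t=\ns u(t,X_t),\quad
K_t=\int_s^tg(\theta,X_\theta)\,d\theta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1 and 2 prove (ii), and Steps 3 and 4 prove (i). The premium
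formula uses only Step 1.

\emph{Step 1. The process $K$.} Fix $(s,x)\in P_T$. For large $k$ let
$\tau_k=\inf\{t\ge s:|X_t|\ge k\}\wedge(T-1/k)$, and let $\tau$ be
any stopping time with $s\le\tau\le\tau_k$. By the Markov property,
$\BE_{s,x}(N_t-N_{t+h}|\FF^s_t)=he^{-r(t-s)}g_h(t,X_t)$. Since
$\{t<\tau\}\in\FF^s_t$, for $h<1/k$ we get
\begin{align*}
\BE_{s,x}\int_s^\tau e^{-r(t-s)}g_h(t,X_t)\,dt
&=\frac1h\BE_{s,x}\int_s^\tau(N_t-N_{t+h})\,dt\\
&=\frac1h\BE_{s,x}\Big(\int_s^{s+h}N_t\,dt
-\int_\tau^{\tau+h}N_t\,dt\Big).
\end{align*}
Let $h\downarrow0$. On the left we use Lemmas \ref{lem1} and
\ref{lem3} and the fact that $X_t$ has a density. By dominated
convergence and (\ref{snell}),
\[
\BE_{s,x}\int_s^\tau e^{-r(t-s)}g(t,X_t)\,dt=\BE_{s,x}(N_s-N_\tau)
=\BE_{s,x}\int_s^\tau e^{-r(t-s)}\,dK_t.
\]
As $\tau$ is arbitrary,
$\int_s^{\cdot\wedge\tau_k}e^{-r(t-s)}(dK_t-g(t,X_t)\,dt)$ is a
martingale. It is continuous and of finite variation, so it
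vanishes. Since $\tau_k\uparrow T$ and $K$ is continuous, the formula
for $K$ holds on $[s,T]$.

\emph{Step 2. The process $Z$.} For continuous $f$ of polynomial
growth, differentiation of the Gaussian density gives
\begin{equation}
\label{grad}
\ns S_hf(x)=h^{-1}e^{-rh}\BE\big(f(x\xi_h)B_h\big),\quad x\in P.
\end{equation}
In particular, $\ns u_h$ extends continuously to
$[0,T-h]\times\BR^n$. Let $(t,x)$ range over a compact set
$F\subset Q_T$ and let $h$ be small. By Lemma \ref{lem1} and
(\ref{far}), $g_h(t+h,y)\le C+Ch^{-1}|y-x|^m$ for all $y$. So
$g_h(t+h,x\xi_h)$ is bounded in $L^2$ by (\ref{mom}). Since
\[
(u_h-u_{2h})(t,\cdot)=hS_h[g_h(t+h,\cdot)],
\]
(\ref{grad}) and the Cauchy--Schwarz inequality give
$|\ns u_h-\ns u_{2h}|\le C\sqrt h$ on $F$. Hence $\ns u_h$ converges
uniformly on $F$ along $h=2^{-k}$, while $u_h\to u$ by Lemma
\ref{lem1}. Thus $u$ is differentiable in $x$ on $P_T$, and $\ns u$
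extends continuously to $Q_T$.

Now fix $(s,x)\in P_T$ and $t\in(s,T)$, and take partitions $(t_k)$
of $[s,t]$ with mesh tending to zero. By (\ref{rbsde}), the sums
$\sum_k(Y_{t_{k+1}}-Y_{t_k})(B_{t_{k+1}}-B_{t_k})$ tend in
probability to $\int_s^tZ_\theta\,d\theta$. Write
$Y_{t_{k+1}}-Y_{t_k}$ as
\[
\big[u(t_{k+1},X_{t_{k+1}})-u(t_{k+1},X_{t_k})\big]
+\big[u(t_{k+1},X_{t_k})-u(t_k,X_{t_k})\big].
\]
Each path of $X$ stays in a compact subset of an open orthant. So
the first bracket equals
$(\nabla u(t_k,X_{t_k})+o(1))\cdot(X_{t_{k+1}}-X_{t_k})$, uniformly
in $k$. As $d\langle X^i,B^j\rangle_\theta
=\sigma_{ij}X^i_\theta\,d\theta$, it contributes
$\int_s^t\ns u(\theta,X_\theta)\,d\theta$ to the limit. The second
bracket is $\FF^s_{t_k}$-measurable and tends to zero uniformly in
$k$, so it contributes a stochastic integral tending to zero in
probability. Hence $Z_t=\ns u(t,X_t)$, $dt\otimes\BP_{s,x}$-a.e.

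\emph{Step 3. The equation.} For continuous $f$ of polynomial
growth, $S_hf-f=A\int_0^hS_\theta f\,d\theta$ in the sense of
distributions on $\BR^n$. Indeed, for $f\in C_0^\infty(\BR^n)$ this
is It\^o's formula, because $A$ commutes with the dilations
$x\mapsto xz$. The general case follows by locally uniform
approximation under a common polynomial bound. Therefore
\[
g_h(t,\cdot)=\frac{u(t,\cdot)-u(t+h,\cdot)}{h}
-A\Big(\frac1h\int_0^hS_\theta[u(t+h,\cdot)]\,d\theta\Big).
\]
The function in the large parentheses tends to $u$ locally
uniformly. By Lemmas \ref{lem1} and \ref{lem3} we obtain
\begin{equation}
\label{dist}
g=-u_t-Au
\end{equation}
in the sense of distributions on $(0,T)\times\BR^n$. This is the
equation in (\ref{pde}).

\emph{Step 4. Integrability.} If $f\ge0$ and
$z\in[1/\lambda,\lambda]^n$, a change of variables gives, with
$\kappa=n+4\gamma$,
\begin{equation}
\label{dil}
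\lambda^{-\kappa}\int f\varrho^2\,dx\le\int f(xz)\varrho^2(x)\,dx
\le\lambda^{\kappa}\int f\varrho^2\,dx.
\end{equation}
Let $\Lambda$ be the least number such that
$\xi_t\in[1/\Lambda,\Lambda]^n$ for all $t\le T$. It has moments of
all orders. We claim that $\int M\varrho^2\,dx<\infty$. Under (A1),
(A2) this follows from $M(x)\le C(1+|x|^{2\ell})$. Under (A3),
convexity bounds $\sup_t\psi(x\xi_t)$ by the largest of the $2^n$
numbers $\psi(xz)$, $z\in\{1/\Lambda,\Lambda\}^n$, and the claim
follows from (\ref{dil}).

Clearly $u^2\le M$. By (\ref{dil}), Step 2 and (\ref{apr}),
\[
\BE\Lambda^{-\kappa}\int_0^T\!\!\int|\ns u|^2\varrho^2\,dx\,dt
\le\int\Big(\BE\int_0^T|\ns u(t,x\xi_t)|^2\,dt\Big)\varrho^2\,dx
\le C\int M\varrho^2\,dx.
\]
The pointwise $\ns u$ is also the distributional one on $\BR^n$,
because $x_iu$ is continuous and its derivative in $x_i$ extends
continuously from $P$. Thus $u\in L^2(0,T;H^1_\varrho)$ and $Au\in
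L^2(0,T;H^{-1}_\varrho)$. By (\ref{dist}), for each $T'\le T$,
$u_t$ belongs to $L^2(0,T';H^{-1}_\varrho)$ if and only if $g$ does.

Under (A3) the second order part of $\Psi$ is nonnegative. So, by
convexity and nonnegativity of $z\mapsto\psi(xz)$,
\[
\Psi^-(x)\le r\psi(x)+C\sum_i|x_i\psi_{x_i}(x)|
\le C\max_{z\in\{1/2,\,2\}^n}\psi(xz)\quad\mbox{a.e.}
\]
By (\ref{dil}), $\Psi^-\in L^2_\varrho$, and hence $u\in W_\varrho$.

Under (A1), (A2) let $t\le T'<T''<T$. By (\ref{mon}) and
(\ref{dist}),
\begin{align*}
0\le(T''-T')g(t,\cdot)&\le\int_{T'}^{T''}g(\theta,\cdot)\,d\theta\\
&=u(T',\cdot)-u(T'',\cdot)-A\int_{T'}^{T''}u(\theta,\cdot)\,d\theta,
\end{align*}
and the right-hand side belongs to $H^{-1}_\varrho$. Pair this
inequality with $|\eta|$, where $\eta\in C_0^\infty(\BR^n)$. Since
$\eta$ and $|\eta|$ have the same norm in $H^1_\varrho$, it follows
that $g(t,\cdot)$ is bounded in $H^{-1}_\varrho$ uniformly in
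$t\le T'$. This completes the proof.
\end{proof}

\begin{remark}
Under (A1), (A2) it is asserted in \cite{KR} that $u\in W_\varrho$,
with $\gamma$ subject only to $1,\psi\in L^2_\varrho$. The following
smooth payoffs show that both our changes are necessary. We take
$n=1$, $\sigma=1$ and $r=d_1=0$.

(a) For $\psi(x)=1+\cos e^x$ there is no $\gamma$ with $u\in
W_\varrho$. To see this, let $h=e^{-k}$ with $k$ a large integer. If
$x\in[k,k+1]$, then $\psi$ takes the value $2$ in $[x,x+2\pi h]$, so
\[
2\ge u(T-h,x)\ge2\,\BP\big(\max_{\theta\le h}\xi_\theta\ge1+2\pi
h\big)\to2\quad\mbox{as }k\to\infty.
\]
Let $\chi\in C_0^\infty(0,1)$ be nonnegative with integral one, and
put $\chi_k=\chi(\cdot-k)$. Integration by parts gives
$\int\psi\chi_k\,dx\to1$. Hence
\[
I_k=\int(u(T-h,x)-u(T,x))\chi_k(x)\,dx\to1.
\]
But $u_t\in L^2(0,T;H^{-1}_\varrho)$ would imply
$|I_k|\le C\sqrt h\,\|\chi_k\varrho^{-2}\|_{H^1_\varrho}\le
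Ce^{-k/2}k^{2\gamma+1}\to0$.

(b) Let $\psi$ consist of smooth bumps of height $k^\ell$ at the
integers $k\ge1$, so thin that $\psi\in L^2(\BR)$. For $x\ge1$ the
interval $[x,2x]$ contains an integer. So for $t\le T/2$ we have
$u(t,x)\ge x^\ell\,\BP(\max_{\theta\le T/2}\xi_\theta\ge2)$. Thus
$u\in L^2(0,T;L^2_\varrho)$ only if $4\gamma>2\ell+1$.
\end{remark}

\section{The early exercise premium representation}

Assume (A1), (A2) or (A3). We insert the formula for $K$ into
(\ref{snell}), integrate over $[t,T]$ and condition on $\FF^s_t$.
This gives the first corollary, and the second is its case $t=s$.

\begin{corollary}
For $(s,x)\in P_T$ and $t\in[s,T]$ the Snell envelope of the
discounted payoff is
\[
N_t=\BE_{s,x}\Big(e^{-r(T-s)}\psi(X_T)
+\int_t^Te^{-r(\theta-s)}g(\theta,X_\theta)\,d\theta
\,\Big|\,\FF^s_t\Big).
\]
\end{corollary}

\begin{corollary}
For $(s,x)\in P_T$,
\[
u(s,x)=S_{T-s}\psi(x)+\BE_{s,x}\int_s^Te^{-r(t-s)}
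\mathbf{1}_{\{u(t,X_t)=\psi(X_t)\}}\Psi^-(X_t)\,dt,
\]
where $S_{T-s}\psi(x)$ is the price of the European option.
\end{corollary}

Both corollaries extend to all $(s,x)\in Q_T$. Coordinates of $X$
which start at zero stay there. The others form a model of the same
kind in lower dimension, and the restricted payoff inherits our
assumptions. So the formulas hold with $\Psi$ computed from the
restricted payoff (for $x=0$ they are trivial, with $u=\psi(0)$ and
$\Psi^-=r\psi(0)$). Under (A2) this is the same $\Psi$ as before.
Under (A3) it specifies the a.e.\ defined function $\Psi$ on the
null set $\BR^n\setminus P$.

We end with two examples, which contain all the options listed in
\cite{KR}. In both of them $u\in W_\varrho$.

\begin{enumerate}
\item \underline{Piecewise affine convex payoffs.} Let $\psi$ be the
maximum of zero and finitely many affine functions. This covers
index, spread and multiple strike options, calls on the maximum and
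puts on the minimum. Then (A3) holds, and on an open set where
$\psi(x)=c+\sum_iw_ix_i$ we have
\[
\Psi^-(x)=\Big(rc+\sum_id_iw_ix_i\Big)^+.
\]

\item \underline{Power-product options.} Let $\psi=(f-c)^+$ with
$f(x)=|x_1\cdots x_n|^\nu$ and $c,\nu>0$. The payoff is smooth
outside the set $\{f=c\}\subset P$. Since $u>0$ on $P_T$, this set
does not meet $D_t$ for $t<T$, so (A2) holds. We have $\Psi=0$ on
$\{f<c\}$, while on $\{f>c\}$,
\[
\Psi^-=\Big(\big(r-\nu\sum_ib_i-\frac{\nu^2}{2}\sum_{i,j}a_{ij}\big)f
-rc\Big)^+.
\]
In particular $g\le C(1+\psi)$, so $u\in W_\varrho$ by Theorem
\ref{main}(i).
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCFE}
V. Bally, M.E. Caballero, B. Fernandez and N. El Karoui, Reflected
BSDE's, PDE's and variational inequalities, INRIA Research Report
4455 (2002).

\bibitem{BD}
M. Broadie and J. Detemple, The valuation of American options on
multiple assets, Math. Finance 7 (1997), 241--286.

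\bibitem{C}
L.A. Caffarelli, The obstacle problem revisited, J. Fourier Anal.
Appl. 4 (1998), 383--402.

\bibitem{DFT}
J. Detemple, S. Feng and W. Tian, The valuation of American call
options on the minimum of two dividend-paying assets, Ann. Appl.
Probab. 13 (2003), 953--983.

\bibitem{EKPPQ}
N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.C. Quenez,
Reflected solutions of backward SDE's, and related obstacle problems
for PDE's, Ann. Probab. 25 (1997), 702--737.

\bibitem{EG}
L.C. Evans and R.F. Gariepy, Measure Theory and Fine Properties of
Functions, CRC Press, Boca Raton, 1992.

\bibitem{GR}
F. Gozzi and F. Russo, Weak Dirichlet processes with a stochastic
control perspective, Stochastic Process. Appl. 116 (2006),
1563--1583.

\bibitem{J1}
S.D. Jacka, Optimal stopping and the American put, Math. Finance 1
(1991), 1--14.

\bibitem{J2}
S.D. Jacka, Local times, optimal stopping and semimartingales, Ann.
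Probab. 21 (1993), 329--339.

\bibitem{JN}
S.D. Jacka and D. Norgilas, On the compensator in the Doob--Meyer
decomposition of the Snell envelope, SIAM J. Control Optim. 57
(2019); arXiv:1703.08413.

\bibitem{JLL}
P. Jaillet, D. Lamberton and B. Lapeyre, Variational inequalities and
the pricing of American options, Acta Appl. Math. 21 (1990),
263--289.

\bibitem{Ki}
I.J. Kim, The analytic valuation of American options, Rev. Financial
Studies 3 (1990), 547--572.

\bibitem{KR}
T. Klimsiak and A. Rozkosz, The early exercise premium representation
for American options on multiply assets, Appl. Math. Optim. 73
(2016); arXiv:1306.2014. (We refer to the arXiv text.)

\bibitem{KR2}
T. Klimsiak and A. Rozkosz, The valuation of American options in a
multidimensional exponential L\'evy model, Math. Finance 28 (2018);
arXiv:1602.08887.

\bibitem{LS}
P. Laurence and S. Salsa, Regularity of the free boundary of an
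American option on several assets, Comm. Pure Appl. Math. 62 (2009),
969--994.

\bibitem{M}
P.A. Meyer, Probability and Potentials, Blaisdell, Waltham, 1966.

\bibitem{P}
A. Pascucci, PDE and Martingale Methods in Option Pricing, Springer,
Milan, 2011.

\bibitem{R}
A. Rozkosz, On perpetual American options in a multidimensional
Black--Scholes model, arXiv:1901.00308.

\bibitem{S}
E.M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
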